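\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\etal}{\emph{et al.}}
\newcommand{\Vis}{\mathord{\it Vis}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\wid}{width}
\DeclareMathOperator{\arc}{arc}

\title{Constrained Generalized Delaunay Graphs Have Spanning Ratio Linear in the Aspect Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study Delaunay graphs defined by the homothets of a convex shape $C$, in the presence of line segments that edges may not cross. Let $A$ be the diameter of $C$ divided by its width. We show that, for every $C$, the worst-case spanning ratio with respect to the visibility graph lies between $A$ and $5A+9$. The upper bound improves the known general bound for every shape, even when there are no constraints. For parallelograms we determine the spanning ratio exactly, which proves a conjecture of Bose, De~Carufel, and van Renssen about rectangles. The ratio of a parallelogram is less than $2A$. This does not extend to all shapes: we give pentagons whose ratio exceeds $2.03A$.
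\end{abstract}

\section{Introduction}
In a geometric graph, the vertices are points in the plane and each edge is a line segment, weighted by its length. A subgraph is a \emph{$t$-spanner} if its shortest-path distances are at most $t$ times those of the whole graph. The least such $t$ is its \emph{spanning ratio}.

We work in the constrained setting. The input is a finite set $P$ of vertices and a set $S$ of pairwise non-crossing segments between them, the \emph{constraints}. The \emph{visibility graph} $\Vis(P,S)$ joins two vertices when the segment between them crosses no constraint. Given a convex shape $C$, the \emph{constrained generalized Delaunay graph} keeps a visibility edge $uv$ when some homothet of $C$ has $u$ and $v$ on its boundary and has no vertex in its interior that sees both. We write $t(C)$ for the supremum, over all $P$ and $S$, of the spanning ratio of this subgraph of $\Vis(P,S)$. The \emph{aspect ratio} of $C$ is $A_C=\diam(C)/\wid(C)$.

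Bose, Carmi, Collette, and Smid~\cite{BCCS10} proved that every convex shape gives a spanner when there are no constraints. Bose, De~Carufel, and van Renssen~\cite{BCR18} extended their bound to the constrained setting:
\begin{equation}\label{eq:old}
t(C)\le 2\kappa_C^2\cdot\max\left(\frac{3}{\sin(\alpha_C/2)},\,\kappa_C\right).
\end{equation}
One factor $\kappa_C$ can be dropped if the graph is a triangulation. Here $\alpha_C<\pi/2$ is an angle determined by $C$, and $\kappa_C$ is the least number such that, for some interior point $O$, every chord through $O$ splits the boundary into arcs at most $\kappa_C$ times as long as the chord. For thin shapes, (\ref{eq:old}) is at least cubic in $A_C$. The same authors obtained a linear bound for rectangles and conjectured that other families of shapes allow a similar improvement. Bose, Cano, and Silveira~\cite{BCS21} described how an affine map affects the spanning ratio. Their argument can be combined with John's theorem and~(\ref{eq:old}) to give a linear bound, but with a large constant.

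Much more is known for a few shapes, mostly without constraints. For circles, the bounds of Dobkin~\etal~\cite{DFS90}, Keil and Gutwin~\cite{KG92}, and Xia~\cite{X13} were recently improved to $1.5949$ by Mo, Cheng, and Ding~\cite{MCD26}. The exact ratio is known for triangles~\cite{C89,BCS25}, squares~\cite{BGHP15}, regular hexagons~\cite{PDT21}, rectangles~\cite{RSSW25}, and parallelograms~\cite{BCN24}. With constraints, the ratio $2$ of the equilateral triangle is preserved~\cite{BFRV12}. For a rectangle with sides $l\ge s$, however, the best constrained upper bound is $\sqrt2\,(2l/s+1)$~\cite{BCR18}. It was conjectured in~\cite{BCR18} that the true value is
\begin{equation}\label{eq:conj}
\sqrt{2}\cdot\sqrt{(l/s)^2+1+(l/s)\sqrt{(l/s)^2+1}}.
\end{equation}

Our main result (Theorem~\ref{theo:main}) is that any two visible vertices $p$ and $q$ are joined by a path of length at most
\[
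\tfrac52\per(C_{pq})+4|pq|,
\]
where $C_{pq}$ is a smallest homothet of $C$ that contains them. Together with a simple lower bound, this determines the spanning ratio of every shape up to an absolute constant factor:
\[
A_C\le t(C)\le 5A_C+9 .
\]
It also gives $t(C)\le 5\kappa_C+4$. This is less than both forms of~(\ref{eq:old}) for every $C$, although it does not compete with the bounds tailored to the special shapes above.

In Section~\ref{sec:par} we find $t(C)$ exactly for every parallelogram, and in particular we prove~(\ref{eq:conj}). All the exact values mentioned so far are less than $2A_C$, and thin rectangles approach this bound, so it is natural to guess that $t(C)\le 2A_C$ always holds. We disprove this in Section~\ref{sec:pentagon}. We do not determine the best constant in front of $A_C$; our results place it between $55/27$ and $5$.

The proof of the main theorem does not use the diamond property on which~(\ref{eq:old}) rests. It starts from the walk along $pq$ of Dobkin~\etal~\cite{DFS90}, and from their idea of choosing between staying on one side of $pq$ and crossing it twice. The bound on one-sided paths (Lemma~\ref{lem:arc}) is a version of lemmas in~\cite{DFS90,KG92,BCCS10,BCR18}. Averaging an upper and a lower path goes back to Bonichon~\etal~\cite{BGHP15} and is also used in~\cite{PDT21,MCD26}. The new ingredient is a second walk, with much taller homothets, which both decides when to cross and pays for most of the crossing. For parallelograms we adapt the potential argument of~\cite{BGHP15,RSSW25}. The difficulties there are that induction is available only for visible pairs and that a constraint need not be an edge.

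\section{Preliminaries}
The shape $C$ is compact and convex and has nonempty interior. A \emph{homothet} is a set $x+rC$ with $r>0$. Two points \emph{see} each other if the segment between them does not cross a constraint at a point interior to both segments. We denote the constrained generalized Delaunay graph by $G$ and distances in $G$ by $\delta$. Following~\cite{BCR18}, we do not add the constraints to $G$ automatically. Adding them can only shorten paths, so our upper bounds also hold for that variant.

We assume that no vertex lies in the interior of a constraint and, as in~\cite{BCR18}, that no three vertices lie on a line parallel to a segment of $\partial C$. If moreover no four vertices lie on the boundary of a homothet, then $G$ is plane~\cite[Lemma~5]{BCR18}. Our upper bounds do not need this last condition.

We call $P$ \emph{generic} if no three vertices are collinear and no two lie on a line parallel to a segment of $\partial C$. We prove the upper bounds for generic sets and extend them by Lemma~\ref{lem:limit}.

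\subsection{Auxiliary Lemmas}
Suppose that a line, which we draw horizontally and call the \emph{axis}, meets the interior of a homothet $K$. We identify points of the axis with real numbers. The axis meets $K$ in its \emph{chord} $[w,e]$ and splits it into an upper and a lower \emph{cap}. The caps are bounded by the upper and lower \emph{arc}, both oriented from $w$ to $e$. The \emph{type} of $K$ is the fraction of its height that lies above the axis. A type and a chord determine a homothet, and the ratio of the length of an arc to that of the chord depends only on the type.

The following facts are standard. The first holds because the center of the homothety lies in the smaller chord. The other two express that the boundaries of two homothets cross at most twice (see~\cite{S03} and~\cite[Lemma~1]{BCR18}).

\begin{observation}\label{obs:hom}
Let $K\ne K'$ be homothets with chords $[w,e]$ and $[w',e']$.
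\begin{enumerate}[(a)]
\item If they have the same type and $[w,e]\subseteq[w',e']$, then $K\subseteq K'$. If $w'<w$ and $e<e'$, then $K$ lies in the interior of $K'$.
\item If they have the same chord and $K'$ has the greater type, then the upper cap of $K'$ contains that of $K$, and the lower cap of $K$ contains that of $K'$.
\item If they have the same type and $w\le w'<e\le e'$, then their upper arcs meet in a single point or segment. The part of the upper arc of $K$ after it lies in the interior of $K'$, and the part of the upper arc of $K'$ before it lies in the interior of $K$.
\end{enumerate}
\end{observation}

We also use the fact that the perimeter of convex sets is monotone under inclusion, and the following lemma of Bose~\etal~\cite{BFRV12} (see also~\cite[Lemma~2]{BCR18}).

\begin{lemma}\label{lem:chain}
Let a point $g$ see the points $u$ and $v$, and suppose that no constraint with endpoint $g$ enters the triangle $ugv$. Then this triangle contains a convex chain of visibility edges from $u$ to $v$, bulging towards $g$, such that the polygon bounded by the chain, $vg$, and $gu$ has no vertex or constraint in its interior. In particular, the vertices of the chain see $g$.
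\end{lemma}

Now let $ab$ be a chord of any compact convex set, and assume that it crosses no constraint and has no vertex in its interior. A point of a cap is \emph{exposed} if it sees an interior point of $ab$. The cap is \emph{clear} if it has no exposed vertex in its interior, and the set is \emph{clear} if both caps are. The \emph{contacts} of a clear cap are the exposed vertices on its arc; $a$ and $b$ count as contacts of both caps if they are vertices. A constraint \emph{cuts} a cap if it meets the interior of the cap but has no endpoint there.

\begin{lemma}\label{lem:room}
Let $g$ be any interior point of $ab$. A cap is clear if and only if no vertex in its interior sees $g$. In that case its exposed points form the convex set $R$ that remains after removing the parts behind the cutting constraints, and any two points of $R$ see each other.
\end{lemma}
\begin{proof}
Points of the cap outside $R$ are never exposed. Assume that no vertex in the interior of the cap sees $g$. It suffices to show that the interior of $R$ meets no vertex and no constraint. Constraints do not cross, so a constraint that meets the interior of $R$ has an endpoint there.

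Suppose therefore that $y$ is a vertex in the interior of $R$. It does not see $g$. Let $y'$ be the first point at which $gy$ meets a constraint, and let $y''$ be an endpoint of this constraint in the interior of $R$. Rotate a ray about $g$ from $y'$ towards $y''$. The first vertex that it meets in the triangle $gy'y''$ sees $g$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:edges}
Let $P$ be generic and let $K$ be a homothet with chord $ab$.
\begin{enumerate}[(a)]
\item If $a$ and $b$ are vertices and $K$ is clear, then $ab$ is an edge of $G$.
\item Suppose that the upper cap is clear, and that the lower cap is clear or $ab$ lies on a constraint. If $u$ and $v$ are upper contacts and $uv\ne ab$, then $u$ sees $v$, and the cap of $K$ over $uv$ that contains $ab$ is clear.
\item If $K$ is clear and $ab$ does not lie on a constraint, then a contact above the axis and a contact below it are adjacent in $G$.
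\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:room}, each vertex in the interior of a clear cap lies behind a cutting constraint. In~(a), that constraint hides the vertex from at least one of $a$ and $b$. In~(b), each vertex in the interior of the new cap is hidden from the interior of $uv$, either by a cutting constraint or by the constraint containing $ab$. In~(c), the exposed points of both caps together form a convex set. The two contacts therefore see each other. Their segment crosses $ab$, so it is not a constraint. Hence both caps over it are clear, and~(a) applies.
\end{proof}

Every edge used in our upper bounds comes from Lemma~\ref{lem:edges}(a), and the homothet involved has size at most a constant, depending on $C$, times the distance between the ends of the path. Such edges survive in the limit.

\begin{lemma}\label{lem:limit}
Let $P_n\to P$ be generic perturbations of $P$. Suppose that for each $n$, the vertices $u$ and $v$ see each other and form a chord of a clear homothet $K_n$ of bounded size. Then $uv$ is an edge of the graph of $P$.
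\end{lemma}
\begin{proof}
We may assume that $K_n\to K$. The segment $uv$ crosses no constraint, since a crossing would persist in $P_n$. Let $z$ be a vertex in the interior of $K$. Along a subsequence, a fixed constraint $s\ne uv$ cuts $z$ off from $uv$ in $K_n$. In the limit, $s$ weakly separates $z$ from $uv$ in $K$. By our assumptions on $P$, the vertex $z$ is not on $s$, and $u$ and $v$ are not both on the line of $s$. So $s$ hides $z$ from $u$ or from $v$.
\end{proof}

Our bounds are continuous in the two endpoints, and they are additive when a visibility edge is split at a vertex in its interior. Lemma~\ref{lem:limit} therefore extends them to all $P$. From now on, $P$ is generic.

\section{The Spanning Ratio Is Linear in the Aspect Ratio}
In this section $p=(0,0)$ and $q=(1,0)$ are vertices that see each other, and the axis is the line through them. We write $\arc_K(u,v)$ for the length of the part of an arc of $K$ between $u$ and $v$.

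\subsection{Sweeping Along a Segment}
Fix a type. An \emph{upper sweep} considers only upper caps. A \emph{full sweep}, which we use only when $pq$ is not a constraint, considers both caps. For $0<m<1$, grow a homothet of the given type whose chord has midpoint $m$. Stop when the chord reaches $p$ or $q$, or when a cap under consideration reaches a vertex that sees $m$. Denote the result by $K(m)$ and its chord by $[w(m),e(m)]$. We set $K(0)=\{p\}$ and $K(1)=\{q\}$.

By Lemma~\ref{lem:room}, the caps under consideration are clear and $K(m)$ has a contact. Conversely, a homothet of the given type with chord in $[0,1]$ is equal to some $K(m)$ if these caps are clear and have a contact.

By Observation~\ref{obs:hom}(a), no chord of the sweep lies in the interior of another. Hence $w$ and $e$ are nondecreasing, and since $w(m)+e(m)=2m$, they are continuous. A contact sees the whole chord, so the set of $m$ at which a given vertex is a contact is closed. Near $m=0$ the only contact is $p$, and near $m=1$ it is $q$.

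We state the next lemmas for upper contacts. In a full sweep they hold symmetrically for lower contacts.

\begin{lemma}\label{lem:order}
Let $m<m'$ and $w(m')<e(m)$. Let $v$ and $v'$ be upper contacts of $K(m)$ and $K(m')$, respectively. The two upper arcs have a common point $c$ such that $v$ is not after $c$ on $K(m)$ and $v'$ is not before $c$ on $K(m')$. If $v$ or $v'$ lies on both arcs, we can take $c$ to be that vertex.
\end{lemma}
\begin{proof}
Both contacts see the overlap of the chords, so neither lies in the interior of the other homothet. Now apply Observation~\ref{obs:hom}(c), noting that the common part of the arcs contains at most one vertex.
\end{proof}

\begin{lemma}\label{lem:walk}
Let $m<m'$, and let $v$ and $v'$ be contacts of $K(m)$ and $K(m')$. There are parameters $m\le m_1<\dots<m_k\le m'$ and vertices $v=v_0,\dots,v_k=v'$ such that $v_{i-1}$ and $v_i$ are distinct contacts of $K(m_i)$. If they lie on the same arc, then $v_{i-1}$ comes before $v_i$.
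\end{lemma}
\begin{proof}
Choose $m''\in(m,m')$ so close to $m'$ that every contact of $K(m'')$ is a contact of $K(m')$ and, if $m'<1$, their chords overlap. Given $v_{i-1}$, let $m_i$ be the largest parameter not exceeding $m''$ at which it is a contact. If $m_i<m''$, let $v_i$ be a vertex that is a contact along a sequence of parameters decreasing to $m_i$. Then $v_i$ is also a contact at $m_i$, and Lemma~\ref{lem:order} gives the order.

No vertex is chosen twice, so we eventually reach a contact of $K(m'')$. If it is not $v'$, we add a last step to $v'$ on $K(m')$. Its order is again given by Lemma~\ref{lem:order}.
\end{proof}

We call such a sequence a \emph{walk}. Let $\rho$ be the ratio of the upper arc to the chord for the given type. For an upper contact $v$ of $K(m)$, define the \emph{potential}
\[
\Phi(m,v)=\rho\,w(m)+\arc_{K(m)}(w(m),v)=\rho\,e(m)-\arc_{K(m)}(v,e(m)).
\]
It is $0$ for $v=p$ and $\rho$ for $v=q$.

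\begin{lemma}\label{lem:potential}
If $v$ is an upper contact at $m$ and at $m'\ge m$, then $\Phi(m,v)\le\Phi(m',v)$. Consequently, if a walk from $(m,v)$ to $(m',v')$ uses only upper contacts, then the arcs of its steps have total length at most $\Phi(m',v')-\Phi(m,v)$.
\end{lemma}
\begin{proof}
With $e=e(m)$ and $w'=w(m')$, we have
\[
\Phi(m',v)-\Phi(m,v)=\arc_{K(m')}(w',v)+\arc_{K(m)}(v,e)-\rho\,(e-w').
\]
This is nonnegative if $e\le w'$. Otherwise the two arcs form the upper boundary of $K(m)\cap K(m')$. This convex set contains the homothet of the same type with chord $[w',e]$, whose upper arc has length $\rho(e-w')$. The second claim follows because each step increases $\Phi$ by exactly the length of its arc.
\end{proof}

\begin{lemma}\label{lem:arc}
Let $K$ be a homothet with chord $pq$. If one cap is clear, then $\delta(p,q)$ is at most the length of the other arc. If $pq$ is a constraint, then $\delta(p,q)$ is at most the length of the longer arc.
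\end{lemma}
\begin{proof}
If both caps are clear, then $pq$ is an edge. So assume that the upper cap is not clear, and that the lower cap is clear or $pq$ is a constraint. We show that $\delta(p,q)$ is at most the length of the upper arc, by induction on the number of vertices other than $p$ and $q$ in the closed upper cap.

Take the upper sweep with the type of $K$ and a walk from $p$ to $q$. All its homothets lie in $K$. No step goes directly from $p$ to $q$, since the upper cap of $K$ is not clear. For each step $uv$, the cap over $uv$ that contains the chord is clear by Lemma~\ref{lem:edges}(b). The other cap has fewer vertices, not counting $u$ and $v$. So either $uv$ is an edge or induction applies, and in both cases $\delta(u,v)$ is at most the arc of the step. Lemma~\ref{lem:potential} completes the proof.
\end{proof}

Combining this with Lemma~\ref{lem:edges}, we obtain the following.

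\begin{corollary}\label{cor:arc}
If $K$ is clear and $u$ and $v$ are contacts on the same arc, then $\delta(u,v)\le\arc_K(u,v)$.
\end{corollary}

\subsection{Spanning Ratio}
Let $C_{pq}$ be a homothet in which $pq$ is a longest horizontal chord. It is a smallest homothet containing $p$ and $q$. Let $a^+$ and $a^-$ be the lengths of its upper and lower arc, and let $\lambda=a^++a^-$ be its perimeter. If $pq$ is a constraint, then $\delta(p,q)\le\lambda$ by Lemma~\ref{lem:arc}. We assume from now on that it is not.

We use two sweeps. The first, $K(m)$, is the full sweep with the type of $C_{pq}$. Fix a walk $p=z_0,z_1,\dots,z_k=q$ in this sweep, with parameters $m_1<\dots<m_k$. This walk may cross the axis far too often to be used as it is.

The second, $J(\mu)$, is the upper sweep with the type whose ratio of upper arc to chord is
\[
\rho=2a^++a^-+2 .
\]
We call this type \emph{tall}. It exists, and it is greater than the type of $C_{pq}$. Indeed, $P$ is generic, so $C$ has a unique lowest point, and the ratio tends continuously to infinity as the axis approaches this point.

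The sweeps are related as follows. Let $u$ be a point on the upper arc of $K=K(m)$. Let $o$ be the midpoint of the horizontal chord of $K$ with respect to which $K$ would be tall. It lies below the axis. Let $\mu(K,u)$ be the point where $uo$ meets the axis. The homothety with center $u$ that maps $o$ to $\mu(K,u)$ shrinks $K$ to a tall homothet, whose chord has midpoint $\mu(K,u)$. If $u$ is a contact of $K$, then this homothet is clear and has $u$ as a contact, so it is $J(\mu(K,u))$. (For $u\in\{p,q\}$ it is the point $u$.) We let $\Psi(m,u)$ be the potential of $u$ in the tall sweep at the parameter $\mu(K(m),u)$.

\begin{lemma}\label{lem:shrink}
Let $u$ and $u'$ be upper contacts of $K=K(m)$ and $K'=K(m')$, where either $m<m'$, or $m=m'$ and $u$ is not after $u'$. Then $\mu(K,u)\le\mu(K',u')$, with equality only if $u=u'$.
\end{lemma}
\begin{proof}
The point $o$ is interior to $K$, so $\mu(K,\cdot)$ increases strictly along the upper arc from one end of the chord to the other. This settles the case $m=m'$ and the case where the chords do not overlap. Otherwise take $c$ from Lemma~\ref{lem:order}. It suffices to show that $\mu(K,c)\le\mu(K',c)$, and we may assume that $c$ is above the axis.

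The direction from $m'$ to $c$ is counterclockwise of the direction from $m$ to $c$. Hence the homothety or translation that maps $K'$ to $K$ maps $c$ to a point $c'$ that comes before $c$ on $K$. It also maps the point $o'$ of $K'$ to $o$. So $o'c$ is parallel to $oc'$, which is counterclockwise of $oc$. Therefore $o'c$ meets the axis to the right of $oc$.
\end{proof}

The next lemma is the heart of the proof. It bounds the distance between consecutive upper vertices of the walk, where $p$ and $q$ count as both upper and lower vertices.

\begin{lemma}\label{lem:link}
Let $u=z_i$ and $u'=z_j$, with $i<j$, be upper vertices such that $z_{i+1},\dots,z_{j-1}$ lie below the axis. Then
\[
\delta(u,u')\le\Psi(m_j,u')-\Psi(m_{i+1},u)+2(\lambda+2)(m_j-m_{i+1}).
\]
\end{lemma}
\begin{proof}
Let $K=K(m_{i+1})$ and $K'=K(m_j)$ have chords $[w,e]$ and $[w',e']$. Let $J\subseteq K$ and $J'\subseteq K'$ be the tall homothets obtained by shrinking towards $u$ and $u'$. Let $x$ be the left end of the chord of $J$ and $x'$ the right end of the chord of $J'$, so that $w\le x$ and $x'\le e'$. Write $\Delta=\Psi(m_j,u')-\Psi(m_{i+1},u)$. We consider two cases: (a) $x\ge w'$ or $x'\le e$, and (b) $x<w'$ and $x'>e$.

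\textbf{Case (a):} We stay above the axis. By Lemma~\ref{lem:shrink}, $J$ comes before $J'$ in the tall sweep, so there is a walk from $u$ to $u'$ in that sweep. The chords of its homothets lie in $[x,x']$, which is contained in the chord of $K$ or of $K'$. By Observation~\ref{obs:hom}(a) and~(b), their lower caps lie in the lower cap of $K$ or of $K'$. So these homothets are clear. Corollary~\ref{cor:arc} and Lemma~\ref{lem:potential} give $\delta(u,u')\le\Delta$.

\textbf{Case (b):} We cross the axis twice. Here $K\ne K'$, so $j>i+1$. We have
\[
\delta(u,z_{i+1})\le|uw|+\arc_K(w,z_{i+1}),
\]
by Lemma~\ref{lem:edges}(c) if $u\ne p$ and by Corollary~\ref{cor:arc} if $u=p$. In the same way, $\delta(z_{j-1},u')\le\arc_{K'}(z_{j-1},e')+|e'u'|$. Corollary~\ref{cor:arc} and Lemma~\ref{lem:potential}, applied below the axis, give
\[
\delta(z_{i+1},z_{j-1})\le a^-(e'-w)-\arc_K(w,z_{i+1})-\arc_{K'}(z_{j-1},e').
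\]
Adding the three bounds, we get
\begin{equation}\label{eq:cross}
\delta(u,u')\le|uw|+a^-(e'-w)+|e'u'|.
\end{equation}

Let $\omega=e-w'$, which may be negative, and let $\epsilon=(w'-w)+(e'-e)=2(m_j-m_{i+1})$. Then $e'-w=\omega+\epsilon$, and the two chords have total length $2\omega+\epsilon$. The assumption of this case gives $x'-x>\omega$ and $(x-w)+(e'-x')<\epsilon$. With $\beta=\arc_J(x,u)$ and $\beta'=\arc_{J'}(u',x')$, it follows that
\begin{equation}\label{eq:budget}
\Delta=\rho(x'-x)-\beta-\beta'\ge\rho\,\omega-\beta-\beta'.
\end{equation}

The arc of $J$ from $x$ to $u$ and the segment $ux$ bound a convex subset of the upper cap of $K$. Hence $\beta+|ux|\le(a^++1)(e-w)$, and likewise $\beta'+|u'x'|\le(a^++1)(e'-w')$. By the triangle inequality,
\[
\beta+\beta'+|uw|+|e'u'|\le(a^++1)(2\omega+\epsilon)+\epsilon .
\]
Combining this with~(\ref{eq:cross}) and~(\ref{eq:budget}), we obtain
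\begin{align*}
\delta(u,u')-\Delta
&\le(a^++1)(2\omega+\epsilon)+\epsilon+a^-(\omega+\epsilon)-\rho\,\omega\\
&=(2a^++a^-+2-\rho)\,\omega+(\lambda+2)\,\epsilon=(\lambda+2)\,\epsilon . \qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{theo:main}
For every convex shape $C$ and every two vertices $p$ and $q$ that see each other,
\[
\delta(p,q)\le\tfrac52\per(C_{pq})+4|pq| .
\]
\end{theorem}
\begin{proof}
We sum Lemma~\ref{lem:link} over all pairs of consecutive upper vertices of the walk. For an upper vertex $z_j$ with $0<j<k$, Lemmas~\ref{lem:shrink} and~\ref{lem:potential} give $\Psi(m_j,z_j)\le\Psi(m_{j+1},z_j)$. So the potential differences add up to at most $\rho$, and
\[
\delta(p,q)\le 2a^++a^-+2+2(\lambda+2)M^-,
\]
where $M^-$ is the sum of $m_{h+1}-m_h$ over the vertices $z_h$ below the axis. Exchanging the two sides, while keeping the same walk, gives
\[
\delta(p,q)\le 2a^-+a^++2+2(\lambda+2)M^+,
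\]
where $M^+$ is the corresponding sum over the vertices above the axis. Since $M^++M^-\le1$, the average of the two bounds is at most $\frac32\lambda+2+(\lambda+2)=\frac52\lambda+4$.

All homothets used have perimeter at most $3\lambda+2$, so Lemma~\ref{lem:limit} extends the bound to sets that are not generic.
\end{proof}

\begin{corollary}\label{cor:main}
For every convex shape $C$ we have $t(C)\le 5A_C+9$ and $t(C)\le5\kappa_C+4$.
\end{corollary}
\begin{proof}
It suffices to bound the stretch of each visibility edge $pq$. We have $\per(C_{pq})/|pq|=\per(C)/\ell$, where $\ell$ is the length of a longest chord of $C$ parallel to $pq$. The ends of this chord lie on parallel supporting lines, so $\ell\ge\wid(C)$. Also, $C$ lies in a rectangle with sides $\wid(C)$ and $\diam(C)$. Hence $\per(C)/\ell\le2A_C+2$. For the second bound, the chord parallel to $pq$ through any point has length at most $\ell$, and one of its arcs has length at least $\per(C)/2$. Hence $\per(C)/\ell\le2\kappa_C$.
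\end{proof}

Both forms of~(\ref{eq:old}) are at least $6\sqrt2\,\kappa_C$. Since $\kappa_C\ge\pi/2$, this is always more than $5\kappa_C+4$.

The proof of Theorem~\ref{theo:main} uses only the triangle inequality and the monotonicity of perimeter, so it is valid when lengths are measured in any norm. In the norm with unit ball $C-C$, the perimeter of $C$ is half that of the unit ball, and hence at most $4$ by Go{\l}\k{a}b's theorem~\cite{G32}. In this norm, $G$ is therefore a $14$-spanner, whatever the shape. In particular, the Delaunay graph of any norm is a $14$-spanner in that norm.

\subsection{Lower Bound}
Four vertices suffice to show that linear growth is necessary for each individual shape.

\begin{theorem}
For every convex shape $C$ we have $t(C)\ge A_C$, even without constraints.
\end{theorem}
\begin{proof}
Let $ab$ be a diameter of $C$, and let $\varepsilon>0$. Choose a direction in which $C$ has extent at most $\wid(C)+\varepsilon$ and which is parallel neither to $ab$ nor to a segment of $\partial C$. Slide a chord $pq$ with this direction from $a$ to $b$. The difference $(|pa|+|aq|)-(|pb|+|bq|)$ changes from negative to positive, so it vanishes for some chord that separates $a$ from $b$. The two sums add up to at least $2|ab|$, so each is then at least $\diam(C)$.

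Move $a$ and $b$ by at most $\varepsilon$ into the interior of $C$, and let $P=\{p,q,a,b\}$. By Observation~\ref{obs:hom}(b), every homothet with chord $pq$ has $a$ or $b$ in its interior. So $pq$ is not an edge, and $\delta(p,q)\ge\diam(C)-2\varepsilon$, while $|pq|\le\wid(C)+\varepsilon$.
\end{proof}

\section{The Constrained Empty-Parallelogram Delaunay Graph}\label{sec:par}
Let $C$ be a parallelogram with sides $l\ge s$, non-obtuse angle $\theta$, and longer diagonal $d$. We scale it so that $l=1$; note that $d\ge1$. We use affine coordinates in which $C=[0,1]^2$, and we call its homothets \emph{squares}. We need only two facts about true lengths. A horizontal or vertical segment is no longer than its coordinate length, and a segment inside a square of side $r$ has length at most $dr$. We measure arcs by their coordinate length. Our aim is to show that $\delta(p,q)\le N(q-p)$ for visible vertices, where
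\[
N(x,y)=d\max(|x|,|y|)+|x|+|y| .
\]
The function $N$ is linear on each of the eight octants. The two facts and the function $N$ are invariant under the symmetries of the square, so we may take $p=(0,0)$ and $q=(X,Y)$ with $0<Y\le X$. Then $N(q-p)=(1+d)X+Y$.

The axis is again the line through $p$ and $q$. Let $Q=[0,X]\times[0,Y]$. A square \emph{spans} if its $x$-range lies in $[0,X]$ and its $y$-range contains $[0,Y]$. We first treat the case where $Q$ is clear.

\begin{lemma}\label{lem:squares}
Suppose that $pq$ is not a constraint and that $Q$ is clear. Then either $\delta(p,q)\le(1+d)X+Y$, or some clear spanning square has a contact $z\ne p$ on its left side with
\begin{equation}\label{eq:good}
\delta(p,z)+|y_z-Y|\le(1+d)\,x_z+Y .
\end{equation}
\end{lemma}
\begin{proof}
Since $Q$ is clear, every contact of a clear spanning square, other than $p$ and $q$, has $y>Y$ or $y<0$. We move such a square from $p$ to $q$ while maintaining an upper contact $u$ and a lower contact $v$. The $x$-range of the square is $[x_0,x_1]$. We assign its two left corners to the left side, and its two right corners to the top and the bottom.

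Start with $[0,Y]^2$ and grow it about $p$ until it has another contact. Call this contact $u$, and let $v=p$. Since $P$ is generic, $u$ and $v$ are never on the same side of the square. We continue according to the following table.
\begin{center}
\begin{tabular}{llll}
side of $u$ & side of $v$ & move & sides moving outward\\ \hline
left & bottom & grow about the bottom left corner & top, right\\
top & left & grow about the top left corner & bottom, right\\
top & bottom & translate right & right\\
top & right & shrink about the top right corner & none\\
right & bottom & shrink about the bottom right corner & none\\
left & right & translate up & top\\
right & left & translate down & bottom
\end{tabular}
\end{center}
A move ends when $u$ or $v$ reaches a corner and so changes sides, or when a new contact appears on a side that is moving outward. A new upper contact replaces $u$, and a new lower contact replaces $v$. By Lemma~\ref{lem:room} the square stays clear. A new contact is never on the left side, and it has a larger $x$-coordinate than the one it replaces. The process therefore ends, with $q$ appearing on the right side.

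If $q$ appears while $p$ is still a contact, then $pq$ is an edge. Otherwise, we begin our analysis at the moment when $v=p$ is replaced. Write $f=\delta(p,\cdot)$, and let $F$ be the length of the boundary from $u$ clockwise to $v$. From this moment on, $uv$ is an edge by Lemma~\ref{lem:edges}(c).

\textbf{Until a vertical translation:} We claim that, until one of the last two rows of the table first applies,
\begin{gather}
f(u)+f(v)+F\le4x_1, \label{eq:inv1}\\
f(u)\le2x_u+y_u,\qquad f(v)\le2x_v-y_v. \label{eq:inv2}
\end{gather}
Initially $p$ is on the left side, so Corollary~\ref{cor:arc} bounds the left-hand side of~(\ref{eq:inv1}) by the perimeter $4x_1$. In the first five moves, $F$ increases by $4$, $4$, $2$, $0$, and $0$ times the increase of $x_1$. When a contact is replaced, Corollary~\ref{cor:arc} shows that $f$ increases by at most the decrease of $F$. This proves~(\ref{eq:inv1}).

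If $u$ appears on the right side, then $f(u)\le f(v)+F$ and~(\ref{eq:inv1}) give $f(u)\le2x_u$. If $u$ appears on the top, then it is reached from $p$, or from the previous upper contact, by an arc that goes up and then right. In both cases~(\ref{eq:inv2}) holds for $u$, and the argument for $v$ is symmetric.

If $q$ appears during this stage, then $2f(q)\le f(u)+f(v)+F\le4X$ and we are done.

\textbf{The first vertical translation:} Now one of $u$ and $v$ is on the left side, and the other, which we call $z$, is on the right side. Let $r=x_1-x_0$. The edge $uv$ has length at most $dr$, and $y_u-y_v\le r$. Whether $z=u$ or $z=v$, (\ref{eq:inv2}) gives
\[
f(z)+|y_z-Y|\le2x_0+dr+(y_u-y_v)+Y\le(1+d)\,x_1+Y .
\]
So $z$ satisfies~(\ref{eq:good}).

\textbf{Afterwards:} We follow the contact on the same side of the axis as $z$. If it ever lies on the left side of the square, we are done. Until then, it can be replaced only while it is on the top or bottom, and only by a contact on the right side, possibly $q$. The arc between the two goes right and then towards the line $y=Y$, without passing this line. By Corollary~\ref{cor:arc}, the left-hand side of~(\ref{eq:good}) increases by at most the increase in $x$. So~(\ref{eq:good}) is preserved, and for $z=q$ it is the first alternative of the lemma.
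\end{proof}

\begin{lemma}\label{lem:par}
If $p$ and $q$ see each other, then $\delta(p,q)\le N(q-p)$.
\end{lemma}
\begin{proof}
We use induction on the size of the smallest square that contains the pair, which is $X$ for $p$ and $q$. If $pq$ is a constraint, we apply Lemma~\ref{lem:arc} to the square of side $X$ centered at the midpoint of $pq$. Both its arcs have length $2X$, which suffices.

Otherwise, let $B$ be the closed parallelogram with corners $(0,0)$, $(X-Y,0)$, $(X,Y)$, and $(Y,Y)$. The rest of $Q$ consists of a triangle $T$ above the axis, with a corner at $p$, and a triangle $T'$ below the axis, with a corner at $q$. We consider three cases.

\textbf{Case (a):} $B$ contains an exposed vertex other than $p$ and $q$. Let $c$ be such a vertex closest to the axis, and let it see the interior point $g$ of $pq$. Lemma~\ref{lem:chain} gives chains from $c$ to $p$ and from $c$ to $q$. An inner vertex of either chain would be exposed, in $B$, and closer to the axis. So $c$ sees both $p$ and $q$. The vectors $c-p$ and $q-c$ lie in the octant $0\le y\le x$, and induction gives $\delta(p,q)\le N(c-p)+N(q-c)=N(q-p)$.

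\textbf{Case (b):} $B$ contains no such vertex, but $Q$ is not clear. By symmetry we may assume that the upper cap of $Q$ is not clear. By Lemma~\ref{lem:room}, a point of $pq$ close to $p$ sees a vertex in this cap. That vertex lies in $T\subseteq[0,Y]^2$. So the largest clear square $[0,r]^2$ has $r<Y$, and it has a contact $c\ne p$. Either $c\in T$ is on the top of the square, or $c\in T'$ is on its right side. In both cases Corollary~\ref{cor:arc} gives $\delta(p,c)\le x_c+y_c$.

Let $g$ be an interior point of the chord of this square, and take the chain from $c$ to $q$ in the triangle $cgq$. Its inner vertices see $g$. Hence they lie in the same triangle, $T$ or $T'$, as $c$, and not in the interior of the square.

If $c\in T$, these vertices have $y\ge r$. So the first edge does not descend, the chain turns left, and the last edge has slope at most $Y/X\le1$. All edges are in the octant $0\le y\le x$. If $c\in T'$, the vertices have $x\ge r$. So the first edge does not go left, the chain turns right, and the last edge has slope at least $1$. All edges are in the octant $0\le x\le y$. In both cases, induction on the edges of the chain gives
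\[
\delta(p,q)\le x_c+y_c+N(q-c)\le N(q-p).
\]

\textbf{Case (c):} $Q$ is clear. By Lemma~\ref{lem:squares} we may assume that a clear spanning square, of side $r$, has a contact $z\ne p$ on its left side that satisfies~(\ref{eq:good}). Let $g$ be an interior point of its chord, and take the chain from $z$ to $q$ in the triangle $zgq$. The inner vertices of the chain see $g$, so they are in the interior of neither $Q$ nor the square. They lie within the $y$-range of the square, so they are to its right. Thus the first edge advances by at least $r$ in $x$, and by at most $|y_z-Y|\le r$ in $y$.

If $z$ is below the axis, the chain turns right and its last edge ascends, so all edges are in the octant $0\le y\le x$. If $z$ is above the axis, the chain turns left and its last edge descends, so all edges are in the octant $0\le-y\le x$. Induction gives
\[
\delta(z,q)\le N(q-z)=(1+d)(X-x_z)+|y_z-Y| ,
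\]
and adding~(\ref{eq:good}) completes the proof.
\end{proof}

All squares used have side at most $X$, so Lemma~\ref{lem:limit} applies here as well. We now drop the normalization $l=1$.

\begin{theorem}\label{theo:par}
If $C$ is a parallelogram with sides $l\ge s$, non-obtuse angle $\theta$, and longer diagonal $d$, then
\[
t(C)=\frac{\sqrt{2d\,(d+l+s\cos\theta)}}{s\sin\theta}.
\]
In particular, for a rectangle $t(C)$ equals~(\ref{eq:conj}).
\end{theorem}
\begin{proof}
Let $q-p$ have coordinates $x$ along the short side and $y$ along the long side. Lemma~\ref{lem:par} gives $\delta(p,q)\le(l+d)\max(|x|,|y|)+l\min(|x|,|y|)$, and we have
\[
|pq|^2\ge s^2x^2+l^2y^2-2sl|xy|\cos\theta .
\]
If $|y|>|x|$, exchanging $x$ and $y$ keeps the first bound and does not increase the second. So we may assume $|x|\ge|y|$. The Cauchy--Schwarz inequality for this quadratic form yields
\[
\frac{\delta(p,q)^2}{|pq|^2}\le\frac{(l+d)^2+s^2+2s(l+d)\cos\theta}{s^2\sin^2\theta}=\frac{2d\,(d+l+s\cos\theta)}{s^2\sin^2\theta},
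\]
where we used $d^2=l^2+s^2+2ls\cos\theta$. Point sets without constraints whose spanning ratio approaches this value were constructed in~\cite{BCR18} for rectangles and in~\cite{BCN24} for all parallelograms.
\end{proof}

\subsection{Parallelograms Are Not the Worst Shapes}\label{sec:pentagon}
A parallelogram has $A_C=d/(s\sin\theta)$. Theorem~\ref{theo:par} can therefore be written as $t(C)=2A_C\cos(\varphi/2)$, where $\varphi$ is the angle between the longer diagonal and the long side. We now show that other shapes can exceed $2A_C$. The construction joins two ladders, similar to those of~\cite{BGHP15,BCR18}, and uses a single constraint.

\begin{theorem}
There are convex pentagons $C_M$ with $A_{C_M}\to\infty$ as $M\to\infty$, and
\[
t(C_M)\ge\left(\tfrac{55}{27}-o(1)\right)A_{C_M}.
\]
\end{theorem}
\begin{proof}
Let $C$ have corners $(0,0)$, $(\pm22,11)$, and $(\pm21,12)$. We first build an instance for $C$ in which every path between two given vertices travels far vertically.

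For $i=0,\dots,n$, let $\tau=i/n$, and let $K_i$ be the homothet with scale $(15+\tau)/45$ whose top left corner and bottom corner are
\[
u_i=(-9+\tau,\ \tau)\qquad\text{and}\qquad v_i=\left(-2+\tfrac{22}{15}\tau,\ -4+\tfrac{11}{15}\tau\right).
\]
The upper left side of every $K_i$ lies on the line $x=y-9$, which contains all $u_j$. Its lower right side lies on the line $x=2y+6$, which contains all $v_j$. Now shift $K_i$, $u_i$, and $v_i$ to the left by $(2-\tau)\varepsilon$, for a very small $\varepsilon>0$.

The vertex set consists of these points, their mirror images in the $y$-axis, and the points $c=(0,-3)$, $z=(0,100)$, and $z'=(0,-100)$. The only constraint is $cz'$. Let $p=u_0$ and let $q$ be its mirror image. These two vertices see each other.

The homothet $K_i$ contains no vertices other than $u_i$ and $v_i$, even on its boundary. Indeed, the $u_j$ with $j<i$ are to the left of its upper left side. The $u_j$ with $j>i$ and $z$ are above it, and the $v_j$ with $j<i$ are below it. All remaining vertices are to the right of the line through its lower right side. Similarly, the homothet with bottom corner $c$ and with $z$ on its top lies in the wedge $|x|\le2(y+3)$, so it contains no third vertex. Hence $cz$, the \emph{rungs} $u_iv_i$, and their mirror images are edges. They remain edges after an arbitrarily small perturbation into general position, which makes $G$ plane.

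A path from $p$ to $q$ that visits $z$ or $z'$ travels at least $200$ vertically. Any other path must visit $c$, since no edge crosses $cz$ or $cz'$. Consider the part of the path up to $c$, and its first edge that leaves $\{u_0,\dots,u_n\}$. This edge crosses no rung, so it is either $u_nc$ or some $u_iv_j$ with $|i-j|\le1$. It descends from a height $a\ge0$ to a height $-b\le-3$, where $a+b\ge4-1/n$. So this part of the path travels vertically at least
\[
a+(a+b)+(b-3)\ge5-2/n .
\]
The same holds for the part after the last visit to $c$. Up to arbitrarily small errors, every path from $p$ to $q$ thus travels at least $10$ vertically, while $pq$ is horizontal and has length $18$.

Finally, stretch the shape and the instance vertically by a factor $M$, and call the new shape $C_M$. This does not change the graph, so $t(C_M)\ge10M/18$. The shape $C_M$ has diameter $(12+o(1))M$ and width $44-o(1)$. The ratio $t(C_M)/A_{C_M}$ is therefore at least $\frac{10}{18}\cdot\frac{44}{12}-o(1)=\frac{55}{27}-o(1)$.
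\end{proof}

\section{Conclusion}
The spanning ratio of the constrained generalized Delaunay graph of any convex shape lies between its aspect ratio $A$ and $5A+9$. For parallelograms, and so for rectangles, constraints do not change the worst-case spanning ratio at all.

The least constant $c$ for which $t(C)\le cA_C+O(1)$ holds for all shapes remains open. We have shown that $55/27\le c\le5$, and we have no reason to think that either bound is tight. Our pentagons are not centrally symmetric, and we do not know whether $t(C)\le2A_C$ holds for all shapes that are. We also do not know whether there is any shape for which constraints increase the worst-case spanning ratio.

\begin{thebibliography}{99}

\bibitem{BGHP15}
N.~Bonichon, C.~Gavoille, N.~Hanusse, and L.~Perkovi\'c.
Tight stretch factors for $L_1$- and $L_\infty$-Delaunay triangulations.
\emph{Computational Geometry}, 48(3):237--250, 2015.

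\bibitem{BCS21}
P.~Bose, P.~Cano, and R.~I. Silveira.
Affine invariant triangulations.
\emph{Computer Aided Geometric Design}, 2021. arXiv:2011.02197.

\bibitem{BCCS10}
P.~Bose, P.~Carmi, S.~Collette, and M.~Smid.
On the stretch factor of convex Delaunay graphs.
\emph{Journal of Computational Geometry}, 1(1):41--56, 2010.

\bibitem{BCN24}
P.~Bose, J.-L. De~Carufel, and S.~Njoo.
The exact spanning ratio of the parallelogram Delaunay graph.
arXiv:2312.14305.

\bibitem{BCR18}
P.~Bose, J.-L. De~Carufel, and A.~van Renssen.
Constrained generalized Delaunay graphs are plane spanners.
\emph{Computational Geometry}, 74:50--65, 2018. arXiv:1602.07365.

\bibitem{BCS25}
P.~Bose, J.-L. De~Carufel, and J.~Stuart.
Tight routing and spanning ratios of arbitrary triangle Delaunay graphs.
arXiv:2506.12625, 2025.

\bibitem{BFRV12}
P.~Bose, R.~Fagerberg, A.~van Renssen, and S.~Verdonschot.
On plane constrained bounded-degree spanners.
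In \emph{Proceedings of LATIN 2012}, pages 85--96, 2012.

\bibitem{C89}
L.~P. Chew.
There are planar graphs almost as good as the complete graph.
\emph{Journal of Computer and System Sciences}, 39(2):205--219, 1989.

\bibitem{PDT21}
M.~Dennis, L.~Perkovi\'c, and D.~T\"urko\u{g}lu.
The stretch factor of hexagon-Delaunay triangulations.
\emph{Journal of Computational Geometry}, 2021. arXiv:1711.00068.

\bibitem{DFS90}
D.~P. Dobkin, S.~J. Friedman, and K.~J. Supowit.
Delaunay graphs are almost as good as complete graphs.
\emph{Discrete \& Computational Geometry}, 5:399--407, 1990.

\bibitem{G32}
S.~Go{\l}\k{a}b.
Quelques probl\`emes m\'etriques de la g\'eom\'etrie de Minkowski.
\emph{Travaux de l'Acad\'emie des Mines \`a Cracovie}, 6, 1932.

\bibitem{KG92}
J.~M. Keil and C.~A. Gutwin.
Classes of graphs which approximate the complete Euclidean graph.
\emph{Discrete \& Computational Geometry}, 7:13--28, 1992.

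\bibitem{MCD26}
G.~Mo, K.~Cheng, and H.~Ding.
The stretch factor of planar Delaunay triangulations is nearly determined.
arXiv:2609.07979, 2026.

\bibitem{RSSW25}
A.~van Renssen, Y.~Sha, Y.~Sun, and S.~Wong.
The tight spanning ratio of the rectangle Delaunay triangulation.
\emph{Algorithmica}, 87(7):1060--1080, 2025.

\bibitem{S03}
K.~J. Swanepoel.
Helly-type theorems for homothets of planar convex curves.
\emph{Proceedings of the American Mathematical Society}, 131(3):921--932, 2003.

\bibitem{X13}
G.~Xia.
The stretch factor of the Delaunay triangulation is less than 1.998.
\emph{SIAM Journal on Computing}, 42(4):1620--1659, 2013.

\end{thebibliography}

\end{document}
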